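\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Approximating Shortest Non-Crossing Walks\\ in Nearly Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of joining pairs of terminals on $h$ faces of a weighted plane graph by non-crossing walks of minimum total length. We give a $(1+\eps)$-approximation in time $(h/\eps)^{O(h)}n^{O(1)}$. To our knowledge, the best previous dependence on $h$, for an exact solution or for any constant approximation ratio, was $2^{O(h^2)}$.
\end{abstract}

\section{Introduction}

Joining pairs of terminals by short paths that may touch but not cross is a basic model of single-layer wire routing. When the homotopy classes of the paths are given, the problem has efficient solutions~\cite{HS,EKL}. When they must be chosen, the difficulty depends on the number $h$ of obstacles that carry terminals. Takahashi, Suzuki and Nishizeki~\cite{TSN} solve the case $h\le2$ in plane graphs in near-linear time. Papadopoulou~\cite{Pap} treats the corresponding geometric problem, and Balzotti and Franciosa~\cite{BF} give a linear-time algorithm for one face of an unweighted graph. For $k$ pairs of points in the plane, Bastert and Fekete~\cite{BaF} prove NP-hardness, and Chan {\em et al.}~\cite{CHKL} give a polynomial-time $O(\sqrt k\log k)$-approximation.

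For general $h$, the best known algorithm is the exact one of Erickson and Nayyeri~\cite{EN}, which takes $2^{O(h^2)}n\log k$ time. Its exponent arises because a homotopy class is described by $O(h)$ crossing numbers, each of which may be exponential in $h$. They also show that optimal walks can have exponential complexity. A quadratic exponent appears for similar reasons in algorithms for disjoint paths in planar graphs~\cite{LMPSZ,COO}; it has been reduced to $O(k\log k)$ when each path must be a shortest path~\cite{PSW}. We know of no way around it for non-crossing walks, even if a constant-factor loss is allowed.

Let $G$ be a connected plane graph with $n$ vertices and non-negative integer edge lengths, in which $h$ faces are called {\it obstacles\/}. Let $s_1,t_1,\dots,s_k,t_k$ be distinct vertices of degree one, called {\it terminals\/}, each incident to an obstacle. Walks in $G$ are {\it non-crossing\/} if a small perturbation makes them simple and disjoint. We seek non-crossing walks from $s_i$ to $t_i$, for $1\le i\le k$, of minimum total length $\OPT$. Feasibility can be tested in linear time~\cite{EN}, so we assume it. We also assume that $h\ge2$ and that every obstacle carries a terminal.

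\begin{Theorem}\label{main}
For $0<\eps\le1$, non-crossing walks of total length at most $(1+\eps)\OPT$ can be found deterministically in time $(h/\eps)^{O(h)}n^{O(1)}$.
\end{Theorem}

Here $n^{O(1)}$ includes a polynomial in the bit length of the input, and $k$ is unrestricted. For $\eps\ge h^{-O(1)}$ the dependence on $h$ is $2^{O(h\log h)}$. The same bound holds among polygonal obstacles (Corollary~\ref{geo}). We do not improve the bound for exact solutions, and our dependence on $n$ is worse than that of~\cite{EN}.

One would like to guess only the leading digits of each crossing number. There are two difficulties. Length is not a linear function of these numbers, and changing their last digits changes which terminals are joined. Sections~\ref{bundle} and~\ref{merge} deal with the first difficulty. At a loss of $1+O(\eps)$, all the long parts of a solution can be moved onto a graph with $O(h)$ edges that crosses a fixed tree only polynomially often. The walks may still traverse this graph exponentially often, but their length is linear in the traffic on its edges. Section~\ref{wire} deals with the second difficulty by a dynamic program that keeps the connections exact and rounds only the traffic. Section~\ref{recover} recovers the walks. Fig.~\ref{summary} outlines the algorithm.

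\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
{\bf Main Algorithm}\\
1. cut along a tree of shortest paths and list the possible layouts\\
2. for each layout and each choice of rounded multiplicities, list wirings\\
3. turn the sketch given by each wiring into non-crossing walks\\
4. return the shortest solution found
\end{minipage}}
\caption{Outline of the algorithm.}\label{summary}
\end{figure}

Several of our tools are known. Treating parallel curves as a single bundle is used by Efrat, Kobourov and Lubiw~\cite{EKL}, and enumerating curves by counting parallel pieces is used in~\cite{CCELW,EN}. Claim~\ref{even} is the surgery of Schaefer and \v Stefankovi\v c~\cite{SS}, also used in~\cite{EN}. Lemma~\ref{prune} uses the usual counting argument for train tracks~\cite{PH}. Describing curves by word equations goes back to~\cite{SSS}, the moves of Section~\ref{wire} are Nielsen transformations~\cite{DR}, and trimming lists by rounding goes back to~\cite{IK}.

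It is convenient to work with curves on the sphere. Thicken $G$ to a region $R$, with a disc for each vertex and a band for each edge, and draw a {\it gate\/} across each band. The length $|\gamma|$ of a curve in $R$ is the sum, over its crossings with gates, of the corresponding edge lengths. In each obstacle place a disc, called a {\it hole\/}, that touches $R$ in one short segment at each of its terminals. We identify the terminal with the midpoint of that segment. Let $\Sigma$ be the sphere with the interiors of the holes removed. A {\it routing\/} is a set of $k$ disjoint simple arcs in $R$ joining the pairs. Routings and non-crossing walks can be converted into each other without increasing length. All curves are in general position, so small perturbations do not change lengths. We put $\delta=\eps/10$.

\section{Bundling Parallel Walks}\label{bundle}

Choose one terminal on each hole, and let $T$ be a shortest-path tree from one of them to the others. Draw $T$ in $R$ so that it ends on the holes just beside these terminals. Its branch points divide it into fewer than $2h$ paths, which we call {\it fences\/}. Each fence is a shortest path, so:
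\begin{quote}
$(*)$ No curve in $R$ between two points of a fence is shorter than the part of the fence between them.
\end{quote}
Cutting $\Sigma$ along $T$ gives a disc $D$ with fewer than $5h$ sides, two for each fence and one for each hole. An arc with ends on holes is cut into {\it chords\/} of $D$. Its {\it itinerary\/} is the sequence of fences it crosses, with the direction of each crossing. A {\it U-turn\/} is a chord with both ends on the same fence side.

Fix an optimal routing $\alpha$ that crosses $T$ as few times as possible. It has no U-turn. Indeed, the ends of an innermost U-turn are consecutive crossings on a fence, so by $(*)$ we could pull it across the fence without making it longer. Call an arc of $\alpha$ {\it trivial\/} if it misses $T$ and has both ends on one hole.

\subsection{Ribbons}

The chords of $\alpha$ joining two given distinct sides form a {\it family\/}. Two consecutive chords of a family bound a quadrilateral that contains no chords other than trivial arcs. Two non-trivial arcs are {\it parallel\/} if, suitably directed, their $j$th chords are consecutive in a family for every $j$. A {\it ribbon\/} is a maximal sequence of non-trivial arcs, each parallel to the next. Such a sequence cannot close up, since its starting points move monotonically along a side.

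\begin{Claim}\label{ribbons}
There are fewer than $20h$ ribbons.
\end{Claim}

\begin{proof}
The families form an outerplanar graph on the sides, so there are fewer than $10h$ of them. Suppose that no chord of a non-trivial arc $a$ is first or last in its family. At each crossing of $a$ with $T$, the left neighbors of the two incident chords both end at the next crossing point to the left. Hence the left neighbors link up into an arc of $\alpha$. This arc is not $a$, since otherwise some chord or crossing point would be its own neighbor. The same holds on the right. Thus an outermost arc of each ribbon contains a first or last chord, and there are fewer than $20h$ such chords.
\end{proof}

Let $m_c$ be the number of arcs in ribbon $c$, its {\it multiplicity\/}. These arcs have the same itinerary. Their $j$th crossings with $T$ span a segment of a fence, the $j$th {\it section\/} of the ribbon. Different sections are disjoint.

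Put $M=4h+\lceil 2h/\delta\rceil$, and let $\lambda_c$ be the length of the shortest arc in ribbon $c$.

\begin{Claim}\label{pinch}
Among any $M$ sections of ribbon $c$, one has length at most $\delta\lambda_c$.
\end{Claim}

\begin{proof}
On each fence, discard the first and last of the given sections. The others lie between two points of the shortest arc, so by $(*)$ their total length on that fence is at most $\lambda_c$. At least $M-4h$ sections remain, of total length at most $2h\lambda_c$.
\end{proof}

A ribbon is {\it long\/} if it has more than $2M$ sections. In each long ribbon use Claim~\ref{pinch} to choose a section $J_c$ among the first $M$ and a section $J'_c$ among the last $M$. Its {\it representative\/} is the arc whose portion between $J_c$ and $J'_c$ is shortest. That portion, starting just after $J_c$ and ending just before $J'_c$, is the {\it trunk\/} $\tau_c$. In every other ribbon choose any representative. Let $F$ be the union of the representatives with their trunks removed. Then $F$ crosses $T$ at most $f=40hM$ times, and
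\begin{equation}\label{trunks}
\sum_c m_c|\tau_c|\le\OPT .
\end{equation}

\subsection{Sketches}

The algorithm will search for the representatives without knowing which terminals they serve. A {\it sketch\/} is a set of at most $20h$ disjoint simple arcs in $\Sigma$ with ends on holes. We record only its diagram of chords in $D$. If a hole carries no end of the sketch, we give it one dummy end.

All terminals lie on the boundary of $D$. The {\it type\/} of a terminal pair is the set of pairs that interleave with it there. An {\it assignment\/} maps each terminal to an end on the same hole, subject to three conditions.
\begin{enumerate}
\item The map weakly preserves the order along each hole side.
\item Each pair is either mapped to the two ends of one arc, or has empty type and is mapped to a single end. In the second case the pair is {\it direct\/}.
\item Pairs mapped to the two ends of the same arc have the same type.
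\end{enumerate}
The cost of a pair is the minimum length of a curve in $R$ that joins its terminals and has the itinerary of its arc, or the empty itinerary if the pair is direct. The {\it value\/} of a sketch is the minimum total cost of an assignment, possibly infinite.

\begin{Lemma}\label{replace}
There are at most $20h$ types. Moreover, suppose that the trunks $\tau_c$ are replaced by disjoint simple arcs $\tau'_c$ in $R$ that have the same ends and otherwise avoid $F$. The modified representatives then form a sketch of value at most
\[
(1+2\delta)\OPT+\sum_c m_c\bigl(|\tau'_c|-|\tau_c|\bigr).
\]
\end{Lemma}

\begin{proof}
A trivial arc encloses only trivial arcs, so its pair has empty type. At either end of a ribbon, only terminals of trivial arcs separate the terminals of the ribbon, and the two ends list its pairs in opposite orders. Thus all pairs of a ribbon have the same type. Claim~\ref{ribbons} gives the first statement.

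Map the terminals of each ribbon to the corresponding ends of its representative. Map a terminal of a trivial arc as the preceding non-trivial terminal on its side is mapped, or to the first end on that side if there is none. This is an assignment.

A pair outside the long ribbons costs at most the length of its arc in $\alpha$. For a pair in a long ribbon, follow its own arc across $J_c$, run alongside $J_c$ to $\tau'_c$, follow $\tau'_c$, run alongside $J'_c$, and finish on its own arc. This curve has the required itinerary. The omitted portion has length at least $|\tau_c|$, so the length increases by at most $2\delta\lambda_c+|\tau'_c|-|\tau_c|$. Finally, $\sum_c m_c\lambda_c\le\OPT$.
\end{proof}

\section{Merging Trunks into a Small Skeleton}\label{merge}

Let $q<20h$ be the number of trunks. A {\it skeleton\/} is a graph $\Gamma$ embedded in $R$ whose leaves are the $2q$ ends of the trunks, whose other vertices have degree three, and which meets $F$ only at its leaves. Loops and parallel edges are allowed.

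Thicken $\Gamma$ slightly, keeping its leaves on the boundary, and draw a {\it bar\/} across each edge. A {\it wiring\/} consists of $q$ disjoint simple arcs in this thickening, called {\it wires\/}, where wire $c$ joins the ends of $\tau_c$. The {\it load\/} $x_e$ of an edge is the number of crossings with its bar, each crossing of wire $c$ counting $m_c$ times. The {\it cost\/} of the wiring is $\sum_e x_e|e|$. We draw the wires so that they traverse an edge once for each crossing of its bar. They can then serve as the arcs $\tau'_c$ of Lemma~\ref{replace}, and $\sum_c m_c|\tau'_c|$ is the cost.

The trunks themselves form a wired skeleton, but it may cross $T$ very often. We now simplify it. This process is used only in the analysis. Subsection~\ref{sub-prune} keeps the number of edges small, Subsection~\ref{sub-zip} removes crossings with $T$, and Subsection~\ref{sub-count} lists the possible outcomes.

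\subsection{Pruning}\label{sub-prune}

\begin{Claim}[\cite{SS}]\label{even}
Suppose that a segment $J$ of a bar is crossed by at least one wire, and by every wire an even number of times. Then there is a wiring in which the load of this edge is smaller and no load is larger.
\end{Claim}

\begin{proof}
Take a thin disc $\Delta$ around $J$. Each crossing has an entry and an exit on $\partial\Delta$, which we may take to be mirror images in $J$. Number the crossings along each wire. The pieces from the exit of crossing $2j-1$ to the entry of crossing $2j$ are disjoint and lie outside $\Delta$. Since we are on the sphere, their pairs of endpoints do not interleave. Neither do the mirror images of these pairs. Hence we can join the entry of crossing $2j-1$ to the exit of crossing $2j$, for all $j$ and all wires, by disjoint chords of $\Delta$ that each cross $J$ at most once. Replace the corresponding portions of the wires by these chords.
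\end{proof}

A wiring is {\it tight\/} if it uses every edge, no wire crosses a bar and immediately returns across it, and each bar has fewer than $2^q$ crossings.

\begin{Lemma}\label{prune}
Every wired skeleton contains a skeleton with at most $28q$ edges that has a tight wiring of no greater cost.
\end{Lemma}

\begin{proof}
Among the wirings of minimum cost choose one whose vector of loads is lexicographically least. Claim~\ref{even} cannot apply to it. In particular, consecutive crossings on a bar belong to different wires. This excludes immediate returns, by considering an innermost one. If a bar had $2^q$ crossings, two prefixes of its crossing sequence would have the same parities for all wires, and Claim~\ref{even} would apply between them. Delete the unused edges and suppress vertices of degree two. The wiring is now tight.

At a vertex of degree three, wires turn around three corners. Call a corner a {\it cusp\/} if no wire turns around it. Since all three edges are used, each vertex has at most one cusp. Consider a boundary curve of the thickening that passes no leaf. Between successive cusps, a single piece of wire runs next to this curve. At a cusp, the two flanking pieces continue into the third edge and cross its bar consecutively, so they belong to different wires. The curve therefore cannot have exactly one cusp. Nor can it have none, since wires are not closed.

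Suppose it has exactly two cusps, joined by pieces of wires $a\ne b$. Let $u$ and $v$ count how often these pieces traverse each edge of the original skeleton. If $u=v$, every edge along the boundary curve has both sides on it. Its component is then a tree, and the curve passes a leaf. Thus $u\ne v$. We can reroute $a$ between the piece of $b$ and the boundary, changing the loads by $m_a(v-u)$. We can instead reroute $b$, changing them by $m_b(u-v)$. One of these changes contradicts our choice of wiring.

Let $V$ be the number of vertices of degree three. There are $q+3V/2$ edges and, by Euler's formula, at least $V/2-q$ boundary curves. At most $2q$ of these pass a leaf, and all the others have at least three cusps. Hence $3(V/2-3q)\le V$. So $V\le18q$, and there are at most $28q$ edges.
\end{proof}

\subsection{Shortcutting and zipping}\label{sub-zip}

Let $X$ be the number of crossings of $\Gamma$ with $T$. A {\it gap\/} is a segment of a fence that has both ends on $\Gamma$ and is otherwise disjoint from $\Gamma\cup F$. Note that we may redraw the middle of an edge along any simple path that avoids the rest of $\Gamma\cup F$. This preserves the cyclic order at every vertex, so the wiring carries over with the same loads.

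If a gap has both ends on the same edge, we {\it shortcut\/} that edge by replacing its portion between these ends with a path alongside the gap. This decreases $X$, and by $(*)$ it does not increase the cost. When there is no such gap, we {\it zip\/} two edges together as follows.

\begin{Lemma}\label{zip}
There is a number $K=O(h^3)$ with the following property. Suppose that $\Gamma$ has at most $28q$ edges, no gap joins an edge to itself, and $X\ge\max\{2f+4h,\,2K\}$. Then there is a wired skeleton with at most $(1-1/K)X$ crossings whose cost is at most $1+K/X$ times that of $\Gamma$.
\end{Lemma}

\begin{proof}
There are at least $X-f-2h\ge X/2$ gaps. Direct each fence. Classify a gap by its fence and, for each of its two ends, by the edge it meets and the side of that edge. There are at most $C=2h(1120h)^2$ classes. Put $K=24C$. Some class contains $N\ge X/(2C)\ge24$ gaps, joining edges $e\ne e'$.

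Let $\lambda=\min\{|e|,|e'|\}$. Apart from the first and last along the fence, these gaps lie between two points of $e$, and also between two points of $e'$. By $(*)$ their total length is at most $\lambda$. Hence some $N'\ge (N-2)/2\ge N/3$ of them have length at most $2\lambda/(N-2)\le3\lambda/N$. Rank these $N'$ gaps along $e$ and, separately, along $e'$. Put $d=\lfloor N'/4\rfloor$ and fix one gap $g_1$. At most $4d-3<N'$ gaps differ from $g_1$ by less than $d$ in one of the rankings. So some gap $g_2$ differs from it by at least $d$ in both.

Let $S\subset e$ and $S'\subset e'$ be the closed portions between $g_1$ and $g_2$. Each contains at least $d+1>N/12$ crossings with $T$. By symmetry assume $|S|\ge|S'|$. Redraw $e$ so that, instead of following $S$, it runs alongside $g_1$, $S'$ and $g_2$. This is possible because both gaps meet $e'$ on the same side. Along each gap we keep to the side of the fence from which the remaining part of $e$ arrives. Now merge the copy of $S'$ into $S'$ itself, creating two vertices of degree three. The wires of $e$ run beside those of $e'$ on the merged portion.

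The crossings on $S$ have disappeared and no crossing has been created, so $X$ drops by at least $N/12\ge X/K$. The cost grows by at most
\[
x_e\bigl(|g_1|+|g_2|+|S'|-|S|\bigr)\le\frac{6\,x_e|e|}{N}\le\frac KX\,x_e|e| . \qedhere
\]
\end{proof}

\begin{Corollary}\label{skeleton}
There is a skeleton with at most $28q$ edges and $O(h^6/\delta)$ crossings with $T$, in which no gap joins an edge to itself, and which has a tight wiring of cost at most $\exp(\delta)\sum_c m_c|\tau_c|$.
\end{Corollary}

\begin{proof}
Put $X^*=\max\{2f+4h,\,K^2/\delta\}$. Start with the trunks and repeat the following. Apply Lemma~\ref{prune}; then shortcut if possible; otherwise zip if $X\ge X^*$; otherwise stop. Each repetition but the last decreases $X$, so the process ends. The values $X_1,X_2,\dots$ at which we zip are at least $X^*$ and satisfy $X_{j+1}\le(1-1/K)X_j$. Thus $\sum_j K/X_j\le K^2/X^*\le\delta$.
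\end{proof}

\subsection{Listing the layouts}\label{sub-count}

The {\it layout\/} of a skeleton is the combinatorial description of the drawing $\Gamma\cup F$ in $D$, together with the pairing of its leaves. It records no lengths and no terminals. A layout and a wiring together determine a sketch.

\begin{Lemma}\label{layouts}
In time $(h/\delta)^{O(h)}$ we can produce a list that contains the layout of the skeleton in Corollary~\ref{skeleton}.
\end{Lemma}

\begin{proof}
Within $D$, the components of the drawing that contain a vertex of $\Gamma$ have $O(h)$ edges in total. Each of them meets $\partial D$, because every component of $\Gamma$ has a leaf and $F$ joins that leaf to a hole. The other components are chords. They cut $D$ into regions whose adjacency graph is a tree.

Mark the $O(h)$ regions that contain a corner of $D$ or a vertex of $\Gamma$. An unmarked leaf of the tree would be bounded by one chord and an empty segment of one side. Such a chord cannot belong to $F$, since $\alpha$ has no U-turns and representatives are non-trivial. It cannot belong to $\Gamma$, since no gap joins an edge to itself. So all leaves of the tree are marked. Consequently, all but $O(h)$ regions are unmarked quadrilaterals, and these lie on $O(h)$ paths of the tree.

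Replace the parallel chords along each such path by one chord labeled with their number. Together with $\partial D$ this gives a connected plane graph with $O(h)$ edges and labels of size $O(h^6/\delta)$. It determines the drawing, because the points on the two copies of a fence are matched in order. There are $(h/\delta)^{O(h)}$ such labeled graphs and pairings of leaves. We list them all and discard those that do not describe a layout.
\end{proof}

\section{Wiring a Skeleton}\label{wire}

Given a layout, we need a wiring whose loads are nearly as small as those of the unknown good one. We express wirings as solutions of word equations.

A {\it symbol\/} is a letter, a variable $Y$, or a reversed variable $\bar Y$; a letter is its own reverse. A {\it system\/} is a list of equations between strings of symbols, in which each variable occurs twice or not at all, counting both forms. A {\it solution\/} $\sigma$ assigns words to the variables so that the equations hold, with the empty word for variables that do not occur. Letters have positive integer weights, and $\|w\|$ is the total weight of a word $w$.

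For a skeleton, take a letter for each wire and a variable for each corner at a vertex of degree three. The variable lists the wires that turn around the corner, starting from the boundary. Looking out from a vertex along an edge with left corner $Y$ and right corner $Z$, its bar reads $Y\bar Z$. Looking out from a leaf, it reads the letter of that leaf. For each edge we require that the reading from one end be the reverse of the reading from the other. This gives a system with $O(h)$ symbols.

A tight wiring gives a solution. Conversely, given a solution, draw nested labeled strands at each corner and connect them in order across each bar. Labels are constant along the resulting curves, so the two leaves with the same letter are joined. Discarding closed curves leaves a wiring.

\begin{Lemma}\label{dp}
Given a system with at most $p$ symbols and $p$ equations, and a bound $W\ge2$, we can compute in time $(2p\log W/\delta)^{O(p)}W^{O(1)}$ a list of solutions with the following properties. All their words have weight at most $2W$. For every solution $\sigma$ whose words have weight at most $W$, some listed solution $\sigma'$ satisfies $\|\sigma'(Y)\|\le(1+\delta)\|\sigma(Y)\|$ for all $Y$.
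\end{Lemma}

We first bound the number of steps needed to reach a solution, and then give the algorithm.

\subsection{Short derivations}

We use three moves on systems.
\begin{enumerate}
\item[(a)] Replace a variable that occurs by the empty word.
\item[(b)] Cancel a letter that begins both sides of an equation.
\item[(c)] Suppose the sides of an equation begin with $y$ and $z$, where $y$ is not a letter and $z$ is not $y$ or $\bar y$. Substitute $zy$ for $y$, and $\bar y\bar z$ for $\bar y$, and cancel the two leading copies of $z$.
\end{enumerate}
Each move produces a system. Moves (a) and (b) reduce the number of symbols, and move (c) preserves it. Applying the substitution of a move {\it lifts\/} any solution of the new system to a solution of the old one. Each lifted weight is the corresponding new weight plus a non-negative combination of new weights and letter weights.

A solution is {\it minimal\/} if no solution has a coordinatewise smaller, different vector of weights. It suffices to prove Lemma~\ref{dp} for minimal $\sigma$.

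\begin{Claim}\label{short}
A minimal solution with weights at most $W$ is obtained from the system with no symbols by $O(p^2\log^2W)$ lifts, through minimal solutions with weights at most $W$.
\end{Claim}

\begin{proof}
If a variable that occurs has empty value, apply (a). Otherwise consider the first equation that has symbols; both its sides are non-empty. If both begin with letters, apply (b). They cannot both begin with the same variable, in either form, since that variable could then be made empty, contrary to minimality. So they begin with symbols $y,z$ as in (c), where the value of $z$ is a prefix of the value of $y$. Apply (c) and remove this prefix from the value of $y$.

In each case the new solution is minimal, because a smaller one would lift to a smaller one. Weights never increase, and (c) decreases one of them, so the process ends. No system appears twice, since its later solution would be smaller than its earlier one.

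A {\it phase\/} is a maximal run of consecutive moves (c) that shorten the same variable. During a phase the symbol $y$ stays at the front of its side. Each move takes the first symbol of the opposite side and inserts it, possibly reversed, next to the other occurrence of the variable. If that occurrence is $y$ and lies on the opposite side, the string preceding it is rotated, and the system would repeat within $p$ moves. If it is $\bar y$ and lies on the opposite side, the string preceding it gets shorter. Otherwise the whole opposite side gets shorter. Thus a phase has at most $p$ moves.

Call a phase {\it idle\/} if its variable keeps more than three quarters of its weight. There are $O(p\log W)$ phases that are not idle, and at most $p$ moves (a) and (b). Suppose that one idle phase directly follows another, and that their variables start with weights $w$ and $w'$, in that order. The first move of the second phase removes the current value of the first variable from the second. Hence $w'/4>3w/4$, that is, $w'>3w$. So only $O(\log W)$ idle phases can occur in a row, and the bound follows.
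\end{proof}

\subsection{Dynamic programming}

\begin{proof}[Proof of Lemma~\ref{dp}]
Let $t$ be the bound of Claim~\ref{short} and put $\eta=\delta/(2t)$, so that $(1+\eta)^t\le1+\delta$. There are $(2p)^{O(p)}$ systems with at most $p$ symbols over the given letters and variables and with the given number of equations. For each such system $E$ we compute lists $L_0(E),\dots,L_t(E)$ of solutions.

The list $L_0(E)$ contains the empty solution if $E$ has no symbols, and is otherwise empty. To form $L_{j+1}(E)$, take $L_j(E)$ together with the lifts of $L_j(E')$ for every move from $E$ to a system $E'$. Discard solutions that have a word of weight greater than $2W$. Group the others by recording, for each variable, either that its weight is zero or the interval $[(1+\eta)^i,(1+\eta)^{i+1})$ that contains it. Keep one solution from each group.

Lifting preserves coordinatewise approximation factors, and each trimming loses a factor of at most $1+\eta$. By induction, if Claim~\ref{short} reaches $\sigma$ in at most $j$ lifts, then $L_j(E)$ contains a solution whose weights are at most $(1+\eta)^j$ times those of $\sigma$. These weights are at most $2W$, so the discarding step does not interfere. Each list has $(2p\log W/\delta)^{O(p)}$ entries, and their words have length at most $2W$. We output $L_t$ of the given system.
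\end{proof}

\section{Recovering the Walks}\label{recover}

\begin{Lemma}\label{eval}
Given a sketch of finite value that crosses $T$ at most $N$ times, we can find a routing of length at most its value in time $h^{O(h)}(n+N)^{O(1)}$. Infinite value is detected within the same time.
\end{Lemma}

\begin{proof}
First remove the U-turns of the sketch, innermost first, by pulling them across fences. By $(*)$, this increases none of the costs.

Next we find an optimal assignment. The cost of a pair for a given itinerary is a shortest-path computation on at most $N+1$ copies of $R\cap D$, glued in sequence. Try all ways of choosing a type for each arc; by Lemma~\ref{replace} there are $h^{O(h)}$. What remains is to choose one of $O(h)$ ends for each terminal. The constraints and costs involve only partners and terminals that are consecutive on a hole side.

The graph of these constraints is planar, because any routing, together with the boundaries of the holes, draws it. Add a vertex in each hole adjacent to all its terminals. The graph stays planar, and each component now has diameter $O(h)$. A connected planar graph of diameter $d$ has a tree decomposition of width $O(d)$, computable in polynomial time~\cite{Epp}. Dynamic programming on this decomposition finds an optimal assignment in $h^{O(h)}n^{O(1)}$ time.

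The assignment gives disjoint simple arcs $\beta$ in $\Sigma$ that join the pairs with the assigned itineraries. To see this, note that pairs of the same type do not interleave, since no pair belongs to its own type. So the pairs mapped to one arc appear in opposite orders at its two ends, as parallel copies of the arc do. Take these copies and slide their ends along the hole sides to the terminals. Between the terminals of a direct pair lie only direct pairs, and these do not interleave. Draw them as nested arcs close to the hole.

Now take a cheapest curve in $R$ for each pair, and cut these curves into chords. They may cross. The {\it kind\/} of a chord records, for each end, either its terminal or its fence side. Our chords have the same multiset of kinds as those of $\beta$. Apply the following operations while any crossing remains.
\begin{enumerate}
\item If a chord crosses itself, delete the loop.
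\item If two crossing chords have ends on a common fence side, reconnect them at a crossing so that they exchange these ends.
\item If two simple crossing chords share no fence side, their ends have the same cyclic order as those of two chords of $\beta$. They therefore cross at least twice. Exchange their portions between two crossings.
\end{enumerate}
Each operation reduces the number of crossings, does not increase the total length, and preserves the multiset of kinds and the set of endpoints. After polynomially many operations the chords are disjoint. There are no U-turns, so the order of the chords on each fence side is forced by their other ends, up to exchanging chords of the same kind. The diagram is therefore that of $\beta$, and gluing along $T$ gives a routing.
\end{proof}

\subsection{Approximation ratio and running time}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider each layout listed by Lemma~\ref{layouts}. For each wire $c$, try every weight $\mu_c\le2k$ of the form $\lfloor(1+\delta)^j\rfloor$ with $j\ge0$. Apply Lemma~\ref{dp} to the system of the skeleton with these letter weights and $W=2^{q+1}k$. Each listed solution gives a wiring, and hence a sketch with $2^{O(h)}k/\delta$ crossings. Apply Lemma~\ref{eval} to each sketch and return the shortest routing. Whatever the guesses, every routing produced is valid.

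One of the layouts is that of Corollary~\ref{skeleton}, and one choice of weights satisfies $m_c\le\mu_c\le(1+\delta)m_c$ for all $c$. The tight wiring of the corollary gives a solution $\sigma$ with weights at most $W$. Under $\sigma$, the reading of each edge $e$ has weight at most $(1+\delta)x_e$. Under the corresponding listed solution $\sigma'$, it has weight at most $(1+\delta)^2x_e$, and this weight bounds the new load. So the new wiring costs at most $(1+\delta)^2\exp(\delta)\sum_c m_c|\tau_c|$. By Lemma~\ref{replace} and~(\ref{trunks}), its sketch has value at most
\[
\bigl(2\delta+(1+\delta)^2\exp(\delta)\bigr)\OPT\le(1+6\delta)\OPT\le(1+\eps)\OPT .
\]

Since $\log W=O(h+\log k)$, the total time is $((h+\log k)/\eps)^{O(h)}n^{O(1)}$. If $\log k\le h^2$, then $(h+\log k)^{O(h)}=h^{O(h)}$. Otherwise $h<\sqrt{\log k}$, and $(h+\log k)^{O(h)}=k^{O(1)}$. As $k\le n$, the theorem follows.
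\end{proof}

\begin{Corollary}\label{geo}
Suppose that the terminals are distinct vertices of $h$ disjoint obstacles in the plane, each a point or a simple polygon, with $n$ rational vertices in total. If non-crossing paths joining the pairs exist, then such paths of total Euclidean length at most $1+\eps$ times the minimum can be found in time $(h/\eps)^{O(h)}n^{O(1)}$.
\end{Corollary}

\begin{proof}
Replacing non-crossing paths by their shortest homotopic paths keeps them non-crossing~\cite{EKL,EN}. Hence some optimal solution uses only edges of the visibility graph. Let $G$ be the arrangement of these edges, which has $O(n^4)$ vertices. Expand each point obstacle to a cycle of length zero. Attach each terminal by an edge of length zero pointing into its obstacle. Round the edge lengths up to rationals within a factor $1+\eps/3$, scale them to integers, and apply Theorem~\ref{main} with $\eps/3$.
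\end{proof}

\section{Conclusion and Open Problems}

Shortest non-crossing walks with terminals on $h$ obstacles can be approximated within $1+\eps$ in time $(h/\eps)^{O(h)}n^{O(1)}$, in plane graphs and among polygonal obstacles. For fixed $\eps$ this lowers the exponent from $O(h^2)$ to $O(h\log h)$. In particular, for $k$ pairs of points in the plane the time is $(k/\eps)^{O(k)}$ times a polynomial in the input size.

Whether an exact solution can be found in time $2^{o(h^2)}n^{O(1)}$ remains open. We lose accuracy in narrowing ribbons, in zipping, and in rounding, and an exact algorithm along these lines would have to avoid all three losses. We also do not know whether $2^{O(h)}n^{O(1)}$ time suffices for fixed $\eps$, or whether our dependence on $h$ can be combined with the near-linear dependence on $n$ achieved in~\cite{EN}.

{\small
\begin{thebibliography}{99}
\bibitem{BF} L.~Balzotti and P.~G. Franciosa. Non-crossing shortest paths in undirected unweighted planar graphs in linear time. {\em J. Graph Algorithms Appl.}, 26(4):589--606, 2022.
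\bibitem{BaF} O.~Bastert and S.~P. Fekete. Geometric wire routing. Technical report, Universit\"at zu K\"oln, 1998.
\bibitem{CCELW} E.~W. Chambers, \'E.~Colin de Verdi\`ere, J.~Erickson, F.~Lazarus, and K.~Whittlesey. Splitting (complicated) surfaces is hard. {\em Comput. Geom.}, 41, 2008.
\bibitem{CHKL} T.~M. Chan, H.-F. Hoffmann, S.~Kiazyk, and A.~Lubiw. Minimum length embedding of planar graphs at fixed vertex locations. In {\em Proc. Graph Drawing}, 2013.
\bibitem{COO} K.~Cho, E.~Oh, and S.~Oh. Parameterized algorithm for the disjoint path problem on planar graphs: exponential in $k^2$ and linear in $n$. In {\em Proc. SODA}, 2023.
\bibitem{DR} V.~Diekert and J.~M. Robson. Quadratic word equations. In {\em Jewels are Forever}. Springer, 1999.
\bibitem{EKL} A.~Efrat, S.~G. Kobourov, and A.~Lubiw. Computing homotopic shortest paths efficiently. arXiv:cs/0204050, 2002.
\bibitem{Epp} D.~Eppstein. Subgraph isomorphism in planar graphs and related problems. {\em J. Graph Algorithms Appl.}, 3(3), 1999.
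\bibitem{EN} J.~Erickson and A.~Nayyeri. Shortest non-crossing walks in the plane. In {\em Proc. SODA}, 2011.
\bibitem{HS} J.~Hershberger and J.~Snoeyink. Computing minimum length paths of a given homotopy class. {\em Comput. Geom.}, 4, 1994.
\bibitem{IK} O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. {\em J. ACM}, 22, 1975.
\bibitem{LMPSZ} D.~Lokshtanov, P.~Misra, M.~Pilipczuk, S.~Saurabh, and M.~Zehavi. An exponential time parameterized algorithm for planar disjoint paths. In {\em Proc. STOC}, 2020.
\bibitem{Pap} E.~Papadopoulou. $k$-pairs non-crossing shortest paths in a simple polygon. {\em Int. J. Comput. Geom. Appl.}, 9, 1999.
\bibitem{PH} R.~C. Penner and J.~L. Harer. {\em Combinatorics of Train Tracks}. Princeton University Press, 1992.
\bibitem{PSW} M.~Pilipczuk, G.~Stamoulis, and M.~W\l odarczyk. Planar disjoint shortest paths is fixed-parameter tractable. arXiv:2505.03353, 2025.
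\bibitem{SSS} M.~Schaefer, E.~Sedgwick, and D.~\v Stefankovi\v c. Algorithms for normal curves and surfaces. In {\em Proc. COCOON}, 2002.
\bibitem{SS} M.~Schaefer and D.~\v Stefankovi\v c. Decidability of string graphs. {\em J. Comput. Syst. Sci.}, 68, 2004.
\bibitem{TSN} J.~Takahashi, H.~Suzuki, and T.~Nishizeki. Shortest noncrossing paths in plane graphs. {\em Algorithmica}, 16:339--357, 1996.
\end{thebibliography}
}
\end{document}
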